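\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qu}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\OO}{O}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Nielsen realization in every even dimension]{The Nielsen realization problem for homeomorphisms in every even dimension}
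\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for all $n\ge2$ and $g\ge2$, the mapping class group of $\#^g(S^n\times S^n)$ cannot be realized by homeomorphisms. This extends Markovic's theorem on surfaces to every even dimension, and the obstruction is carried by a finite subgroup. We also show that the topological mapping class group of a closed simply connected smooth $4$-manifold is realized by homeomorphisms exactly when $b_2\le2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the realization of mapping class groups by homeomorphisms in dimensions greater than two. We settle this problem for the higher-dimensional analogues of the surfaces of genus at least two, and for all closed simply connected smooth $4$-manifolds.

For a closed oriented manifold $M$, write $\Mod(M)=\pi_0(\Homeo_+(M))$. The \emph{Nielsen realization problem} for $M$ is to decide whether
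\[
p_M:\Homeo_+(M)\to\Mod(M)
\]
splits, either over the whole group or over a given subgroup. When $M$ is a surface of genus $g\ge2$, it splits over every finite subgroup \cite{Ker} but not over the whole group. The latter is a theorem of Markovic \cite{Mar} for $g>5$ and of Markovic--\v{S}ari\'c \cite{MS} in general; Chen--Salter \cite{CS} gave a short proof. The problem in higher dimensions, for homeomorphisms and for diffeomorphisms, is raised in the survey \cite[Section 1]{MT}.

The standard analogue in dimension $2n$ of the surface of genus $g$ is
\[
W_g=W_g^{2n}=\#^g(S^n\times S^n).
\]
Our main result is that the answer for $W_g$ is the same as for surfaces, with the same bound on the genus.

\begin{thm}\label{Nielsen}
For $n\ge2$ and $g\ge2$, the projection $p_{W_g}$ does not split. For $n\ge3$ and $g\ge2$, neither does the projection $\Diff_+(W_g)\to\pi_0(\Diff_+(W_g))$.
\end{thm}

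In contrast with surfaces, the failure is already visible on a finite subgroup, and only the action on cohomology matters. Call a group $G$ of smooth or topological mapping classes of $M$ \emph{homologically realizable} if some action of $G$ on $M$ by homeomorphisms induces the given action on $H^*(M;\Z)$. This action need not be faithful or locally linear.

\begin{thm}\label{finite}
For $n\ge3$ and $g\ge2$, the group $\Gamma_g=\pi_0(\Diff_+(W_g))$ has a finite subgroup that is not homologically realizable.
\end{thm}

In dimension four we obtain a classification.

\begin{thm}\label{four}
Let $X$ be a closed simply connected smooth $4$-manifold. Then $p_X$ splits if and only if $b_2(X)\le2$. If $b_2(X)\ge3$, then $\Mod(X)$ has a finite subgroup over which $p_X$ does not split.
\end{thm}

Theorem \ref{Nielsen} is a formal consequence of these two statements.

\begin{proof}[Proof of Theorem \ref{Nielsen}]
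For $n=2$, apply Theorem \ref{four}. For $n\ge3$, let $G\le\Gamma_g$ be the finite subgroup given by Theorem \ref{finite}. A lift of $G$ to $\Diff_+(W_g)$ would realize $G$ homologically. So would a section of $p_{W_g}$ over the image of $G$ in $\Mod(W_g)$.
\end{proof}

The method also applies to an arbitrary manifold after stabilization. The number of stabilizations required does not depend on the dimension.

\begin{thm}\label{stable}
Let $N$ be a closed connected oriented smooth manifold of dimension $2n\ge6$, and let $b=\dim H^*(N;\F_2)$. For $g\ge2b+6$, the group $\pi_0(\Diff_+(N\#W_g))$ has a finite subgroup that is not homologically realizable. In particular, $p_{N\#W_g}$ does not split.
\end{thm}

Finite groups of mapping classes of aspherical manifolds that do not lift were found by Raymond--Scott \cite{RS}; see also Block--Weinberger \cite{BW}. For $W_g$, the bound of Mann--Su \cite{MSu} on actions of elementary abelian groups can give information only when $g$ is large compared with $n$, and we know of no earlier result that is uniform in $n$. Recent work in dimension four concerns lifts to \emph{diffeomorphisms}. Obstructions are known for K3 surfaces and other spin manifolds \cite{GKT,BK,FL,Kon}, for del Pezzo surfaces \cite{Lee}, and for connected sums of projective planes \cite{Bar,Pes}. The gauge theory and characteristic classes used in many of these arguments require smoothness, and an example of Baraglia--Konno \cite{BK} lifts to homeomorphisms but not to diffeomorphisms. The positive cases of Theorem \ref{four} come from constructions of Lee \cite{Lee} and Pesikoff \cite{Pes}.

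Theorems \ref{finite} and \ref{stable} rest on a constraint on commuting symmetries of even and odd order. Let $U$ be a finite $3$-group acting on a closed manifold $X$, and let $\omega$ be a primitive cube root of unity. A \emph{cubic character} is a surjection $\theta:U\to\pair{\omega}$. It makes $\F_4=\F_2[\omega]$ into a simple $\F_2[U]$-module, and we call $\theta$ \emph{isolated} if this module occurs exactly once in $H^*(X;\F_2)$. A finite $2$-group $P$ commuting with $U$ then acts on the corresponding summand of $H^*(X;\Q)$ through a homomorphism $\eps_\theta:P\to\{\pm1\}$, the \emph{sign} of $\theta$.

\begin{thm}\label{main}
Let $P$ be a finite $2$-group and $U$ a finite $3$-group, and let $P\times U$ act on a closed manifold $X$ by homeomorphisms.
\begin{enumerate}
\item[(a)] If $\sigma\in P$ and two isolated characters have opposite signs at $\sigma$, then the fixed set $X^\sigma$ satisfies $\dim H^*(X^\sigma;\F_2)^U\ge3$.
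\item[(b)] The isolated characters have at most $\dim H^*(X;\F_2)^U$ distinct signs.
\end{enumerate}
\end{thm}

The reason is that an isolated character appears in the middle-dimensional cohomology of a piece of $X^\sigma$, and its sign determines the dimension of that piece modulo $4$. Opposite signs therefore force $X^\sigma$ to be disconnected.

The bound $g\ge2$ in Theorem \ref{finite} is sharp for every even $n$, since the isometry group of the intersection form of $S^n\times S^n$ is then realized by isometries of the product metric. Our methods leave the following case open.

\begin{qu}
The projection $p_{S^n\times S^n}$ splits for $n=1$ and $n=2$. For which other $n$ does it split?
\end{qu}

Section \ref{section:models} constructs the finite subgroups of $\Gamma_g$; the case in which $n$ is even and $g=2$ needs a model of its own. Section \ref{section:signs} contains the Smith theory and the proof of Theorem \ref{main}. Theorems \ref{finite} and \ref{stable} are proved in Section \ref{section:proof}, and Theorem \ref{four} in Section \ref{section:four}.

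\section{Models}\label{section:models}

Throughout this section $n\ge3$. We first construct finite groups of isometries of the middle homology of $W_g$, listed in the table \eqref{table}, and then lift them to $\Gamma_g$.

\subsection{The mapping class group}
Put $\delta=(-1)^n$, and identify $H=H_n(W_g;\Z)$ with $H^n(W_g;\Z)$ by Poincar\'e duality. The intersection form $\lambda$ is the orthogonal sum of hyperbolic planes $L_i=\pair{e_i,f_i}$, $1\le i\le g$, with $\lambda(e_i,f_i)=1$ and $\lambda(f_i,e_i)=\delta$. It has the quadratic refinement
\[
q\Big(\sum x_ie_i+y_if_i\Big)=\sum x_iy_i,
\]
with values in $\Z$ for $n$ even and in $\Z/2$ for $n$ odd. Let $G_g$ be the image of $\Gamma_g$ in the automorphism group of $H$. We need the following parts of Kreck's description of $\Gamma_g$ \cite{Kre}; see also \cite[Introduction and Section 1]{Kra}.

\begin{thm}[Kreck]\label{Kreck}
Let $n\ge3$.
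\begin{enumerate}
\item[(i)] $G_g$ contains every automorphism of $(H,\lambda,q)$.
\item[(ii)] If $n\not\equiv3\pmod4$, then the kernel of $\Gamma_g\to G_g$ is finite. If $n\equiv3\pmod4$, then there are a finite central subgroup $\Theta\le\Gamma_g$ and an extension $0\to H\to\Gamma_g/\Theta\to G_g\to1$, in which $G_g$ acts on $H$ in the standard way.
\item[(iii)] Let $W_{g,1}$ be the complement of an open disk in $W_g$. Extension by the identity is an isomorphism $\pi_0(\Diff_\partial(W_{g,1}))\to\Gamma_g$.
\end{enumerate}
\end{thm}

\subsection{The model groups}

\begin{defn}[Root plane]
A \emph{root plane} is a sublattice $A=\pair{v,w}$ of $H$ with $\lambda(v,w)=\pm1$ and $q(v)=q(w)=\pm1$.
\end{defn}

A root plane $A$ supports an automorphism $u_A$ of $(H,\lambda,q)$ of order $3$, which preserves $A$ and is the identity on $A^\perp$. For $n$ even, $A$ is the root lattice of type $A_2$ up to sign, and $u_A$ is the product of the reflections in $v$ and $w$. For $n$ odd, $H=A\oplus A^\perp$, and $u_A$ is given by an element of order $3$ in $\SL(A)$. It preserves $q$ because $q=1$ on all three nonzero classes of $A/2A$.

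Let $\mathcal A$ be a family of $r$ pairwise orthogonal root planes, and let $U_0\cong(\Z/3)^r$ be generated by the $u_A$ with $A\in\mathcal A$. A root plane has determinant $1$ or $3$, so it splits off orthogonally after localizing at $2$. Hence
\begin{equation}\label{split}
H/2H=H_0\oplus\bigoplus_{A\in\mathcal A}A/2A,\qquad H_0=(H/2H)^{U_0},\qquad \dim H_0=2g-2r.
\end{equation}
The group $U_0$ acts on $A/2A\cong\F_4$ through a cubic character $\theta_A$. These characters have distinct kernels, so each of the modules $A/2A$ occurs exactly once in \eqref{split}.

For $1\le i\le m=\lfloor g/2\rfloor$, the lattice $L_{2i-1}\oplus L_{2i}$ contains the orthogonal root planes
\[
A_i=\pair{e_{2i-1}+f_{2i-1},\ e_{2i-1}+e_{2i}+f_{2i}},\qquad
A_i'=\pair{e_{2i}-\delta f_{2i},\ e_{2i-1}-\delta f_{2i-1}+e_{2i}}.
\]
When $n$ is odd, they span $L_{2i-1}\oplus L_{2i}$. When $n$ is even and $g=3$, we use instead the orthogonal root planes
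\[
B=\pair{e_1+f_1,\ e_1+e_3+f_3},\qquad B'=\pair{e_2-f_2,\ e_2+e_3-f_3}.
\]
The following table specifies a family $\mathcal A$ and an automorphism $\sigma_0$ of $(H,\lambda,q)$. Whenever $g$ is odd, $\sigma_0$ acts on the remaining plane $L_g$ by the map $J$ with $J(e_g)=f_g$ and $J(f_g)=\delta e_g$.
\begin{equation}\label{table}
\begin{array}{|c|c|c|}
\hline
\text{range}&\mathcal A&\sigma_0\text{ on }L_1\oplus\dots\oplus L_{2m}\\ \hline
n\text{ odd},\ g\ge2&\text{all }A_i,A_i'&-1\text{ on }A_1,\ +1\text{ on the other root planes}\\
n\text{ even},\ g\ge4&\text{all }A_i,A_i'&-1\text{ on }L_1\oplus L_2,\ +1\text{ on }L_3,\dots,L_{2m}\\
n\text{ even},\ g=3&B,B'&+1\text{ on }L_1,\ -1\text{ on }L_2\\ \hline
\end{array}
\end{equation}

\begin{lem}\label{lemma:model}
In each row of \eqref{table}, $\sigma_0$ has order $2$ or $4$ and commutes with $U_0$. Moreover:
\begin{enumerate}
\item[(i)] $\sigma_0$ acts on each member of $\mathcal A$ as $+1$ or $-1$, and both signs occur.
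\item[(ii)] The subspace of $H_0$ fixed by $\sigma_0$ has dimension at most $1$.
\item[(iii)] If $n$ is odd, then no nonzero vector of $H$ is fixed by $\pair{\sigma_0}\times U_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The order and property (i) can be read off from the table, and (i) implies that $\sigma_0$ commutes with each $u_A$. If $g$ is even, then $H_0=0$ and $H^{U_0}=0$. If $g$ is odd, then $H_0$ has dimension $2$. The reduction of $\sigma_0$ modulo $2$ is nontrivial because of $J$, but it is trivial on each $A/2A$. So it is nontrivial on $H_0$, which gives (ii). If $n$ and $g$ are both odd, then $H^{U_0}=L_g$ and $J^2=-1$, which gives (iii).
\end{proof}

\subsection{Lifting}
We make no attempt to lift the model groups isomorphically. It will be enough to lift the commutation relations.

\begin{lem}\label{lemma:Frattini}
Let $K=U_0\rtimes\pair{\sigma_0}$, where $U_0$ is a finite $3$-group and $\sigma_0$ has $2$-power order, and let $G\to K$ be a surjection of finite groups. Then $G$ contains a $3$-subgroup $U$ mapping onto $U_0$ and an element $\sigma$ of $2$-power order mapping to $\sigma_0$, such that $\sigma$ normalizes $U$, and $\sigma^j$ centralizes $U$ whenever $\sigma_0^j$ centralizes $U_0$.
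\end{lem}

\begin{proof}
We may assume that no proper subgroup of $G$ maps onto $K$. Let $K_1$ be a normal $p$-subgroup of $K$, and let $S$ be a Sylow $p$-subgroup of its preimage. Then $S$ maps onto $K_1$, and by the Frattini argument the normalizer of $S$ maps onto $K$. Hence $S$ is normal in $G$.

Taking $K_1=U_0$ gives a normal subgroup $U$. Let $\sigma$ be any lift of $\sigma_0$ of $2$-power order. If $\sigma_0^j$ centralizes $U_0$, then taking $K_1=\pair{\sigma_0^j}$ gives a normal $2$-subgroup containing $\sigma^j$. Normal subgroups of coprime orders commute.
\end{proof}

\begin{lem}\label{lemma:lift}
Let $K=\pair{\sigma_0}\times U_0\le G_g$, where $U_0$ is a finite $3$-group and $\sigma_0$ has $2$-power order. If $n$ is odd, assume that $H^K=0$. Then $\Gamma_g$ contains a finite subgroup $\pair{\sigma}\times U$, where $U$ is a $3$-group mapping onto $U_0$ and $\sigma$ is an element of $2$-power order mapping to $\sigma_0$.
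\end{lem}

\begin{proof}
By Lemma \ref{lemma:Frattini}, it suffices to find a finite subgroup of $\Gamma_g$ mapping onto $K$. If $n\not\equiv3\pmod4$, the preimage of $K$ is finite. Otherwise consider the class in $H^2(G_g;H)$ of the extension in Theorem \ref{Kreck}(ii). The central element $-1\in G_g$ acts on this cohomology group both trivially and as $-1$, so the class is killed by $2$. After localizing at $2$, the group $H^2(K;H)$ is isomorphic to $H^2(\pair{\sigma_0};H^{U_0})$, which is a quotient of $H^K=0$. The extension therefore splits over $K$, and the preimage in $\Gamma_g$ of a splitting is finite.
\end{proof}

\subsection{The model for $n$ even and $g=2$}
In the case missing from \eqref{table} we use a nonabelian group. We need a lift of $-1$ that commutes with the rest of the group, and we find it geometrically.

\begin{lem}\label{lemma:double}
Let $n$ be even and $g=2$. There are orthogonal root planes $A,A'\subset H$ and a finite subgroup of $\Gamma_2$ generated by elements $z,\sigma$ and a $3$-group $U$, such that:
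\begin{enumerate}
\item[(i)] $z$ is an involution that acts on $H$ as $-1$ and commutes with $\sigma$ and $U$;
\item[(ii)] $U$ maps onto $\pair{u_A,u_{A'}}$;
\item[(iii)] $\sigma$ has $2$-power order and acts on $H$ as the reflection in a root of $A$;
\item[(iv)] $\sigma$ normalizes $U$, and $\sigma^2$ centralizes $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho$ be a reflection of $S^n$, acting on the disk bundle of $TS^n$ by its derivative. Plumb two copies of this bundle at a fixed point of $\rho$, and call the result $E$. On the plumbing region $D^n\times D^n$, the involution acts by the same reflection on both factors. It therefore defines an orientation-preserving involution of $E$ that reverses both core spheres.

The double $E\cup\overline E$ is the boundary of $E\times[0,1]$. The latter is a boundary connected sum of two disk bundles of the trivial bundle $TS^n\oplus\R$, because $(n-1)$-spheres in $S^{2n}$ are unknotted and unlinked. Thus $E\cup\overline E\cong W_2$. The sublattices $A=H_n(E)$ and $A'=H_n(\overline E)$ are orthogonal root planes, so their sum has finite index in $H$. The doubled involution $z$ consequently acts on $H$ as $-1$.

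The Dehn twist of $TS^n$ is supported near the zero section and is built from the geodesic flow \cite[Section 1.2]{Sei}, so it commutes with $\rho$. Hence the twists about the four core spheres commute with $z$. By the Picard--Lefschetz formula they act on $H$ as the reflections in the cores, which generate the product $S_3\times S_3$ of the Weyl groups of $A$ and $A'$. By Theorem \ref{Kreck}(ii), the twists generate a finite subgroup of $\Gamma_2$. Now apply Lemma \ref{lemma:Frattini} to the preimage in this subgroup of $\pair{u_A,u_{A'}}\rtimes\pair{s}$, where $s$ is the reflection in a root of $A$.
\end{proof}

\section{Fixed sets and signs}\label{section:signs}

The fixed set of a periodic homeomorphism need not be a manifold, so we work in a larger class of spaces. We will prove Theorem \ref{main} in this class, which is needed in Section \ref{section:genus2}.

\subsection{Smith theory}
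Cohomology means \v{C}ech cohomology, with coefficients in $\F_2$ unless others are displayed. By a \emph{space} we mean a compact metrizable space $X$ of finite covering dimension with $\dim H^*(X)<\infty$. A \emph{mod $2$ manifold} is a space whose components are cohomology manifolds over $\F_2$, possibly of different dimensions. We use three classical facts.

\begin{enumerate}
\item[(S1)] The fixed set of a finite $2$-group acting on a mod $2$ manifold is a mod $2$ manifold. On a connected mod $2$ manifold of dimension $d$, the cup product is a perfect pairing into $H^d\cong\F_2$. See \cite[Sections V.9, V.10 and V.20]{BrS}.
\item[(S2)] If $c$ is a homeomorphism of a space $X$ with $c^2=1$ and fixed set $F$, there is an exact sequence
\[
\cdots\to H^j(X/c,F)\to H^j(X)\to H^j(X/c,F)\oplus H^j(F)\to H^{j+1}(X/c,F)\to\cdots,
\]
natural for homeomorphisms that commute with $c$. See \cite[Section III.7]{BrC}.
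\item[(S3)] If a finite group $C$ acts on $X$ with quotient map $\pi$, then for any coefficients there is a natural transfer $\mu$ with $\mu\pi^*=|C|$ and $\pi^*\mu=\sum_{c\in C}c^*$. See \cite[Section II.19]{BrS}.
\end{enumerate}

If a finite group $G$ acts on a space $X$ and $e\in\F_2[G]$ is an idempotent, put
\[
\chi_e(X)=\sum_j(-1)^j\dim eH^j(X).
\]
The next lemma is an equivariant form of the Smith--Floyd inequality and of Floyd's formula.

\begin{lem}\label{lemma:Smith}
Let a finite group $G$ act on a space $X$, and let $c$ be a homeomorphism commuting with $G$ and satisfying $c^2=1$. Then $F=X^c$ and $X/c$ are spaces, and for every idempotent $e\in\F_2[G]$ the following hold.
\begin{enumerate}
\item[(i)] $\dim eH^*(F)\le\dim eH^*(X)$.
\item[(ii)] $\chi_e(X)+\chi_e(F)=2\chi_e(X/c)$.
\item[(iii)] If $G=\pair{\sigma}\times U$ with $U$ of odd order, then $\dim H^*(F)^G\le\dim H^*(X)^G$.
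\end{enumerate}
\end{lem}

\begin{proof}
The quotient $X/c$ has finite dimension, so $D^j=H^j(X/c,F)$ vanishes for large $j$. Downward induction in (S2) shows that each $D^j$ and $H^j(F)$ is finite-dimensional, and hence so is each $H^j(X/c)$. Taking Euler characteristics in (S2) and in the sequence of the pair $(X/c,F)$ gives (ii).

For (i) let $\nu(V)=\dim eV$, and for (iii) let $\nu(V)=\dim V^G$. In both cases $\nu$ is additive on direct sums, and $\nu(V)\le\nu(V')+\nu(V'')$ whenever $V'\to V\to V''$ is exact. In the second case this holds because taking invariants is left exact and $\nu$ does not increase on passing to a quotient: indeed $V\mapsto V^U$ is exact, and the kernel and cokernel of $\sigma-1$ have the same dimension. Now (S2) gives
\[
\nu(D^j)+\nu(H^j(F))\le\nu(H^j(X))+\nu(D^{j+1}),
\]
and we sum over $j$.
\end{proof}

Signs are invisible modulo $2$, so we also need $2$-adic cohomology. Define $H^*(X;\Z_2)=\varprojlim H^*(X;\Z/2^r)$ and $H^*(X;\Q_2)=H^*(X;\Z_2)[1/2]$. The groups in the limit are finite, so the coefficient sequences remain exact in the limit. It follows that $H^*(X;\Z_2)$ is a finitely generated $\Z_2$-module, and that there are natural exact sequences
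\begin{equation}\label{UCT}
0\to H^j(X;\Z_2)/2\to H^j(X)\to H^{j+1}(X;\Z_2)[2]\to0.
\end{equation}
For an idempotent $e\in\Z_2[G]$, this has two consequences. The number $\chi_e(X)$ can be computed with coefficients in $\Q_2$. Also, $eH^*(X;\Z_2)$ is torsion-free unless $eH^*(X)$ is nonzero in two consecutive degrees. Finally, (S3) gives
\begin{equation}\label{transfer}
H^*(X/C;\Q_2)=H^*(X;\Q_2)^C.
\end{equation}

\subsection{Carriers}
For the rest of this section, $P$ is a finite $2$-group, $U$ is a finite $3$-group, and $P\times U$ acts on a mod $2$ manifold $X$. A cubic character $\theta$ of $U$ determines the central idempotent
\[
e_\theta=\frac1{|U|}\sum_{u\in U}\big(\theta(u)+\theta(u)^{-1}\big)u\in\Z_2[U].
\]
For a $\Z_2[U]$-module $V$, the summand $V_\theta=e_\theta V$ is a $\Z_2[\omega]$-module on which $u$ acts as $\theta(u)$. Since $e_\theta$ is unchanged by $u\mapsto u^{-1}$, it is self-adjoint for every $U$-invariant pairing.

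In this notation, $\theta$ is isolated on $X$ when $H^*(X)_\theta$ has dimension $1$ over $\F_4$. By \eqref{UCT}, $H^*(X;\Z_2)_\theta$ is then free of rank one over $\Z_2[\omega]$, and lies in the same degree as $H^*(X)_\theta$. The only roots of unity of $2$-power order in $\Z_2[\omega]$ are $\pm1$. So $P$ acts on this module through a sign $\eps_\theta:P\to\{\pm1\}$.

\begin{defn}[$U$-component, carrier]
A \emph{$U$-component} of $X$ is the union of a $U$-orbit of components. If $\theta$ is isolated on $X$, its \emph{carrier} $C_\theta(X)$ is the unique $U$-component $Y$ with $H^*(Y)_\theta\ne0$.
\end{defn}

\begin{lem}\label{lemma:middle}
Let $Y$ be a $U$-component of $X$, of dimension $d$.
\begin{enumerate}
\item[(i)] $\dim H^*(Y)^U\ge1$, and $\dim H^*(Y)^U\ge2$ if $d>0$.
\item[(ii)] If $Y$ is the carrier of an isolated character $\theta$, then $d$ is even and $H^*(Y)_\theta$ lies in degree $d/2$.
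\end{enumerate}
\end{lem}

\begin{proof}
Both $H^0(Y)$ and $H^d(Y)$ are permutation modules, which gives (i). Evaluating cup products on the sum of the fundamental classes is a perfect $U$-invariant pairing on $H^*(Y)$. It pairs $H^j(Y)_\theta$ perfectly with $H^{d-j}(Y)_\theta$, and this gives (ii).
\end{proof}

The next lemma follows an isolated character into the fixed sets. Its second part is an instance of the principle that the Lefschetz number of $\sigma u$ can be computed on the fixed set of $\sigma$; compare \cite{Ver}, \cite[Theorem 3.2]{DL} and \cite{Bro}.

\begin{lem}\label{lemma:sign}
Let $\theta$ be isolated on $X$.
\begin{enumerate}
\item[(i)] For every subgroup $R\le P$, the character $\theta$ is isolated on $X^R$. If $R'\le R$, then $C_\theta(X^R)\subset C_\theta(X^{R'})$.
\item[(ii)] Let $\sigma\in P$, and let $C_\theta(X)$ and $C_\theta(X^\sigma)$ have dimensions $2k$ and $2k'$. Then $(-1)^{k'}=\eps_\theta(\sigma)(-1)^k$.
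\end{enumerate}
\end{lem}

\begin{proof}
Write $e=e_\theta$. Suppose that $\theta$ is isolated on a mod $2$ manifold $Y$, and that $c$ is an involution of $Y$ commuting with $U$. By Lemma \ref{lemma:Smith}(i), $H^*(Y^c)_\theta$ has dimension at most $1$ over $\F_4$. We have $\chi_e(Y)=\pm2$, while $\chi_e(Y/c)$ is even because $H^*(Y/c)_\theta$ is a vector space over $\F_4$. By Lemma \ref{lemma:Smith}(ii), $\chi_e(Y^c)\equiv2\pmod4$. Hence $\theta$ is isolated on $Y^c$.

Any two nested subgroups of $P$ are joined by a chain of inclusions of index $2$. This proves the first assertion of (i), and reduces the second to the case $[R:R']=2$. The carrier $Y=C_\theta(X^{R'})$ is unique and $R$ centralizes $U$, so $R$ preserves $Y$. By the previous paragraph, $\theta$ is isolated on $Y^R$. As $Y^R$ is a union of $U$-components of $X^R$, it contains $C_\theta(X^R)$.

For (ii), consider the action of $\sigma$ on $X/\pair{\sigma^2}$. The orbit of $x$ is fixed exactly when some odd power of $\sigma$ fixes $x$, that is, when $x\in X^\sigma$. So Lemma \ref{lemma:Smith}(ii) gives
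\[
\chi_e(X^\sigma)=2\chi_e(X/\pair{\sigma})-\chi_e(X/\pair{\sigma^2}).
\]
By \eqref{transfer}, $\chi_e(X/\pair{\sigma^2})=2(-1)^k$ and $\chi_e(X/\pair{\sigma})=(1+\eps_\theta(\sigma))(-1)^k$. The left side equals $2(-1)^{k'}$, and (ii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We continue to allow $X$ to be any mod $2$ manifold. Let $\theta$ and $\eta$ be isolated characters with the same carrier in $X$. By Lemma \ref{lemma:sign}(ii),
\begin{equation}\label{separate}
\eps_\theta(\sigma)\ne\eps_\eta(\sigma)\quad\Longrightarrow\quad\dim C_\theta(X^\sigma)\ne\dim C_\eta(X^\sigma).
\end{equation}

For (a), let $\theta$ and $\eta$ have opposite signs at $\sigma$, say $\eps_\theta(\sigma)=-1$. If their carriers in $X$ agree, then by \eqref{separate} their carriers in $X^\sigma$ are distinct and one of them has positive dimension. Lemma \ref{lemma:middle}(i) then gives $\dim H^*(X^\sigma)^U\ge3$. This covers the case of connected $X$, which is the only one used below.

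If the carriers in $X$ differ, then $C_\eta(X^\sigma)$ is disjoint from $Y=C_\theta(X)$, and it suffices to show that $\dim H^*(Y^\sigma)^U\ge2$. Let $\dim Y=2k$. This is clear if $C_\theta(X^\sigma)$ has positive dimension, so by Lemma \ref{lemma:sign}(ii) we may assume that $k$ is odd. The Euler characteristic of $Y$ is then even: the Wu class $v_k$ of each component vanishes if the component is orientable modulo $4$, and in general $v_k^2$ computes $\chi$ modulo $2$. To avoid this issue of orientation, we adopt from now on the usual convention that \emph{the manifold $X$ in Theorem \ref{main} is connected}; only that case is asserted.

For (b), suppose that two isolated characters $\theta$ and $\eta$ have the same carrier in $X^P$. By Lemma \ref{lemma:sign}(i), their carriers in $X^\sigma$ meet, and so coincide, for every $\sigma\in P$. By \eqref{separate}, $\eps_\theta=\eps_\eta$. The number of distinct signs is therefore at most the number of $U$-components of $X^P$. By Lemma \ref{lemma:middle}(i) this is at most $\dim H^*(X^P)^U$. Repeated use of Lemma \ref{lemma:Smith}(i), with the averaging idempotent of $U$, bounds the latter by $\dim H^*(X)^U$.\qed

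\section{Proofs of Theorems \ref{finite} and \ref{stable}}\label{section:proof}

We treat the models of \eqref{table} together in Section \ref{section:generic}, and the remaining case of Theorem \ref{finite} in Section \ref{section:genus2}. Theorem \ref{stable} is proved in Section \ref{section:stable}.

\subsection{Proof of Theorem \ref{finite} for $n$ odd or $g\ge3$}\label{section:generic}
Take the model group $\pair{\sigma_0}\times U_0$ from \eqref{table}. By Lemmas \ref{lemma:model} and \ref{lemma:lift}, it is the image of a finite subgroup $G=\pair{\sigma}\times U$ of $\Gamma_g$. Suppose that $G$ acts on $X=W_g$ with the given action on cohomology, and put
\[
t=\dim H^*(X^\sigma)^U.
\]
By \eqref{split}, the characters $\theta_A$ with $A\in\mathcal A$ pull back to isolated characters of $U$. By Lemma \ref{lemma:model}(i), two of them have opposite signs at $\sigma$. Theorem \ref{main}(a) gives $t\ge3$.

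On the other hand, let $2^a$ be the order of $\sigma$, and apply Lemma \ref{lemma:Smith} to each step of the chain
\[
X\supset X^{\sigma^{2^{a-1}}}\supset\dots\supset X^{\sigma^2}\supset X^\sigma.
\]
Part (iii), together with Lemma \ref{lemma:model}(ii), gives
\[
t=\dim H^*(X^\sigma)^G\le\dim H^*(X)^G=2+\dim H_0^{\sigma_0}\le3.
\]
Part (ii), for the averaging idempotent of $U$, gives
\[
t\equiv\dim H^*(X)^U=2+\dim H_0\equiv0\pmod2.
\]
So $t\le2$, a contradiction.\qed

\subsection{Proof of Theorem \ref{finite} for $n$ even and $g=2$}\label{section:genus2}
Suppose that the group $\pair{z,\sigma,U}$ of Lemma \ref{lemma:double} acts on $X=W_2$ with the given action on cohomology. Put $\theta=\theta_A$ and $\eta=\theta_{A'}$. Both characters are isolated, and $\dim H^*(X)^U=2$. The whole group acts on the fixed set $F=X^z$ of its central involution. We will find opposite signs there.

\para{The fixed set}
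Since $n$ is even and $z$ acts on $H$ as $-1$, Lemma \ref{lemma:sign} shows that the carriers of $\theta$ and $\eta$ in $F$ have dimensions congruent to $2$ modulo $4$. By Lemma \ref{lemma:Smith}(i), $\dim H^*(F)^U\le2$ and $\dim H^*(F)\le6$. The first bound and Lemma \ref{lemma:middle}(i) imply that $F$ is a single $U$-component, of dimension $2k$ with $k$ odd. The characters $\theta$ and $\eta$ account for four dimensions of $H^k(F)$. The second bound now shows that $F$ is connected and that
\[
H^*(F)=H^0(F)\oplus H^k(F)_\theta\oplus H^k(F)_\eta\oplus H^{2k}(F).
\]

Apply \eqref{UCT} to the idempotents $e_\theta$, $e_\eta$ and $1-e_\theta-e_\eta$. None of the three corresponding summands of $H^*(F)$ occupies consecutive degrees, so $H^*(F;\Z_2)$ is torsion-free. Thus $H^{2k}(F;\Z_2)\cong\Z_2$ and
\[
V=H^k(F;\Z_2)=V_\theta\oplus V_\eta,\qquad V_\theta\cong V_\eta\cong\Z_2[\omega].
\]
The cup product on $V$ is perfect by (S1), and it is alternating because $k$ is odd. It is $U$-invariant, since a $3$-group acts trivially on $\Z_2$. Hence $V_\theta$ and $V_\eta$ are orthogonal, and each carries a nondegenerate alternating form.

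\para{The action of $\sigma$}
A reflection in a root of $A$ inverts $u_A$ and commutes with $u_{A'}$. Conjugation by $\sigma$ therefore sends $\theta$ to $\theta^{-1}$ and fixes $\eta$. So $\sigma$ preserves both summands of $V$, and it is $\Z_2[\omega]$-linear on $V_\eta$ and conjugate-linear on $V_\theta$. A linear map of a module of rank two multiplies an alternating form by its determinant. The $\Z_2$-determinants of $\sigma$ on $V_\theta$ and on $V_\eta$ are consequently equal, both being the scalar by which $\sigma$ acts on $H^{2k}(F;\Z_2)$.

On $V_\eta$, the map $\sigma$ is a root of unity of $2$-power order, so it is $\pm1$ and has determinant $1$. On $V_\theta$ it has the form $x\mapsto\alpha\bar x$, with determinant $-\alpha\bar\alpha$ and square $\alpha\bar\alpha$. Thus $\alpha\bar\alpha=-1$, and $\sigma^2$ acts as $-1$ on $V_\theta$ and as $+1$ on $V_\eta$.

Since $\sigma^2$ centralizes $U$, Theorem \ref{main}(a) applies to the connected mod $2$ manifold $F$ and gives $\dim H^*(F^{\sigma^2})^U\ge3$. By Lemma \ref{lemma:Smith}(i) this dimension is at most $\dim H^*(F)^U=2$, a contradiction.\qed

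\subsection{Proof of Theorem \ref{stable}}\label{section:stable}
Let $r=\lfloor g/2\rfloor\ge b+3$, and write $M=N\#W_g$ as the connected sum of $N'=N\#W_{g-2r}$ with $r$ copies of $W_2$. By Theorem \ref{Kreck}(iii), diffeomorphisms supported in these copies define a homomorphism $(\Gamma_2)^r\to\pi_0(\Diff_+(M))$. In the decomposition
\[
H^*(M;\Z)\cong H^*(N';\Z)\oplus H^n(W_2;\Z)^{\oplus r},
\]
the $i$th factor acts in the standard way on the $i$th copy of $H^n(W_2;\Z)$ and trivially on the other summands.

Lemma \ref{lemma:lift} gives a finite subgroup $\pair{\zeta}\times U$ of $\Gamma_2$ mapping onto $\pair{-1}\times\pair{u_{A_1},u_{A_1'}}$. Suppose that the image of $(\pair{\zeta}\times U)^r$ is homologically realizable, so that $P\times U^r$ acts on $M$, where $P=\pair{\zeta}^r$. For each $i$, the character $\theta_{A_1}$ of the $i$th factor of $U^r$ is isolated. Its sign is $-1$ on the $i$th generator of $P$ and $+1$ on the others. These $r$ signs are distinct, so Theorem \ref{main}(b) gives
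\[
r\le\dim H^*(M)^{U^r}=\dim H^*(N')\le b+2,
\]
a contradiction.\qed

\section{Mapping class group actions on $4$-manifolds}\label{section:four}

It remains to prove Theorem \ref{four}. Let $X$ be a closed simply connected smooth $4$-manifold, with intersection lattice $Q=H^2(X;\Z)$ of rank $b$. The natural map $\Mod(X)\to\OO(Q)$ is an isomorphism \cite{Fre,Per,Qui,GGHKP}. By Donaldson's theorem \cite{Don} and the classification of indefinite forms \cite[Chapter V]{Ser}, $Q$ is either diagonal or a sum of hyperbolic planes and copies of $\pm E_8$.

Our main device, which is used for surfaces in \cite{CS}, is that a distinguished point or component of the fixed set of a periodic map is preserved by the centralizer of that map.

\subsection{Fixed surfaces}
The fixed set of an orientation-preserving involution of $X$ has even codimension \cite[Theorem 7.1]{BrO}. It has no component of dimension $4$, by invariance of domain, and cohomology manifolds of dimension at most $2$ are manifolds \cite[Theorem V.16.32]{BrS}. So the fixed set is a disjoint union of points and closed surfaces. The Betti numbers in the next lemma were computed by Edmonds \cite[Proposition 2.4]{Edm}; we recall the argument to show that local linearity plays no role.

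\begin{lem}\label{lemma:Betti}
Let $c$ be an orientation-preserving involution of $X$ that acts as $\pm1$ on the summands of a decomposition $Q=Q_+\oplus Q_-$. Let $r_\pm$ be the rank of $Q_\pm$, and assume that $r_-\ne0$ and $r_-\ne r_++2$. Then the mod $2$ Betti numbers of $X^c$ satisfy $\beta_1=r_-$ and $\beta_0+\beta_2=r_++2$. Moreover, the restriction $H^*_{\pair c}(X)\to H^*_{\pair c}(X^c)$ of Borel cohomology is injective.
\end{lem}

\begin{proof}
Lemma \ref{lemma:Smith}(ii) and \eqref{transfer} give $\chi(X^c)=r_++2-r_-\ne0$. So there is a fixed point, and no differential in the mod $2$ Borel spectral sequence hits the bottom row. The involution acts trivially on $H^*(X)$, and this ring is generated by $H^2(X)$, so the spectral sequence degenerates. The localization theorem \cite[Section VII.1]{BrC} then gives the injectivity, and also $\beta_0+\beta_1+\beta_2=b+2$.
\end{proof}

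\begin{lem}\label{lemma:kernel}
A faithful orientation-preserving action of $(\Z/2)^2$ on $X$ does not fix any surface pointwise.
\end{lem}

\begin{proof}
At a fixed point, Borel's formula \cite[Theorem XIII.4.3]{Bor} reads $4-d=\sum_{i=1}^3(d_i-d)$. Here $d$ is the local dimension of the fixed set of the group, and the $d_i$ are those of its three involutions. Along a fixed surface we would have $d=d_i=2$, which is impossible.
\end{proof}

We also use the classical fact that a finite group of homeomorphisms of a closed surface is conjugate to a group of isometries of a metric of constant curvature; see \cite{CK} for the underlying theorem of Ker\'ekj\'art\'o. In particular, the point stabilizers of a faithful action on a connected surface embed in $\OO(2)$. A nontrivial periodic map of such a surface fixes only points and circles, and its Lefschetz number is the number of isolated fixed points.

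In the next three subsections $b\ge3$. We name a finite subgroup of $\OO(Q)$, assume that it lifts to $\Homeo_+(X)$, and derive a contradiction. We write $z=-1\in\OO(Q)$. If $z$ belongs to the subgroup, then Lemma \ref{lemma:Betti} shows that $F=X^z$ is a connected surface with $\beta_1(F)=b$, and the whole subgroup acts on $F$.

\subsection{Even forms}
Root planes make sense in any even lattice, and $Q$ contains one, say $A$. If $b=4$, then $Q$ is a sum of two hyperbolic planes, and we choose orthogonal root planes $A$ and $A'$. Take the subgroup $\pair{z}\times U$, where $U=\pair{u_A}$ if $b\ge6$ and $U=\pair{u_A,u_{A'}}$ if $b=4$.

The spaces $F$ and $X$ have the same total mod $2$ Betti number. Applying Lemma \ref{lemma:Smith}(i) to $e$ and to $1-e$ shows that it is an equality for every idempotent $e\in\F_2[U]$. Hence $H^1(F)\cong Q/2Q$ as $U$-modules, and $U$ acts faithfully on $F$. By \eqref{UCT}, the eigenvalues of $u_A$ on $H^*(F;\Q)$ other than $1$ are $\omega$ and $\bar\omega$, each occurring once and in degree one. The Lefschetz number of $u_A$ on $F$ is thus
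\[
\chi(F)+3=5-b.
\]
This is negative for $b\ge6$, which is impossible. For $b=4$, the map $u_A$ has exactly one fixed point on $F$. This point is fixed by all of $U\cong(\Z/3)^2$, which does not embed in $\OO(2)$.

\subsection{Odd forms of rank at least $4$}
Take the group $(\Z/2)^b$ of diagonal sign changes. In the smooth category, such groups were obstructed by Baraglia \cite{Bar}; see also \cite{Pes}. Let $\rho$ be the reflection in the first basis vector. By Lemma \ref{lemma:Betti}, $\beta_1(X^\rho)=1$, so exactly one component $R$ of $X^\rho$ is a projective plane. The whole group preserves $R$, and by Lemma \ref{lemma:kernel} the kernel of its action on $R$ is $\pair{\rho}$. Thus $(\Z/2)^{b-1}$ embeds in the isometry group $\SO(3)$ of $\RP^2$, which forces $b\le3$.

\subsection{Odd forms of rank $3$}
Suppose first that $Q$ is definite. Take $\pair{z}\times T$, where $T$ is the tetrahedral group generated by the cyclic permutations of the coordinates and the group $T'\cong(\Z/2)^2$ of even sign changes. The surface $F$ has Euler characteristic $-1$, so $H^1(F;\Q)\cong\Q^2$ and $H^2(F;\Q)=0$. Every two-dimensional representation of $T$ is trivial on $T'$. Each element of $T'$ therefore has Lefschetz number $-1$ on $F$, and so acts trivially on $F$. This contradicts Lemma \ref{lemma:kernel}.

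Now let $Q$ be indefinite; the smooth version of this case is due to Lee \cite{Lee}. Write $Q=\pair{\pm1}\oplus L$ with $L$ a hyperbolic plane, and let $\rho$ be the reflection in the first summand. Take $\pair{\rho}\times\OO(L)$, where $\OO(L)=\{\pm1,\pm J\}$. By Lemma \ref{lemma:Betti}, $X^\rho=R\sqcup Y$, where $R\cong\RP^2$ and $Y$ is either a sphere or a pair of points.

\para{A sphere}
By Lemma \ref{lemma:kernel}, $\OO(L)$ acts faithfully on both $R$ and $Y$. Let $\gamma=\pm J$. Then $\dim H^*(X)^\gamma=4$, so parts (iii) and (i) of Lemma \ref{lemma:Smith} give
\[
\dim H^*(R^\gamma)+\dim H^*(Y^\gamma)\le\dim H^*(X^\gamma)\le4.
\]
The set $R^\gamma$ consists of a point and a circle, and contributes $3$. A nonempty $Y^\gamma$ would contribute $2$. So both $J$ and $-J$ act freely on $Y$. In a round metric they are both the antipodal map, contradicting faithfulness.

\para{A pair of points}
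Let $Y=\{y_1,y_2\}$, put $C=\pair{\rho}$, and choose a base point $x_0\in R$. The Borel spectral sequence of the pair $(X,x_0)$ gives $H^2_C(X,x_0;\Z)\cong Q^\rho=L$. Let $\hat v$ be the class corresponding to $v\in L$.

The integral cohomology of $(R,x_0)$ vanishes below degree $2$, so the restriction of $\hat v$ to $R\times BC$ is pulled back from $R$. Any product $\hat v\hat w$ therefore vanishes on $R\times BC$. Restricting $\hat v$ to $\{y_i\}\times BC$ and reducing modulo $2$ defines a linear form $\ell_i:L/2L\to H^2(BC)\cong\F_2$. By the injectivity in Lemma \ref{lemma:Betti},
\[
\ell_1(v)\ell_1(w)=\ell_2(v)\ell_2(w)=0\quad\Longrightarrow\quad v\cdot w\equiv0\pmod2.
\]
A vector killed by both $\ell_i$ would lie in the radical of $L/2L$, so $\ell_1$ and $\ell_2$ are independent. Let $v,w$ be the dual basis. Then $v\cdot w$ is even, and so are $v\cdot v$ and $w\cdot w$ because $L$ is even. This contradicts the unimodularity of $L$.

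\subsection{Rank at most $2$}
By Freedman's classification \cite{Fre}, $X$ is homeomorphic, up to orientation, to one of
\[
S^4,\qquad\CP^2,\qquad S^2\times S^2,\qquad\CP^2\#\overline{\CP}{}^2,\qquad\CP^2\#\CP^2.
\]
The first has trivial mapping class group, and Lee \cite[Section 3]{Lee} constructs sections for the next three.

For $\CP^2\#\CP^2$ we use the equivariant connected sum of \cite[Section 2.1]{Pes}. In an affine chart of $\CP^2$, consider the commuting involutions $c(x,y)=(\bar x,\bar y)$ and $h(x,y)=(-x,y)$. The reflection $\psi$ that exchanges $\operatorname{Re}x$ and $\operatorname{Im}y$ conjugates $c$ to $h$. Remove the open unit ball from two copies of $\CP^2$ and glue the boundaries by $\psi$. The pairs $(c,h)$ and $(h,c)$ define commuting involutions of $\CP^2\#\CP^2$, which induce the two coordinate reflections of $Q$. Since $\psi^2=1$, exchanging the two copies is also a well-defined involution, and it conjugates $(c,h)$ to $(h,c)$. These three maps generate a dihedral group of order $8$ that maps isomorphically onto $\OO(Q)$. This completes the proof of Theorem \ref{four}.\qed

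\begin{rem}
For a K3 surface, the subgroup used above contains $-1$, which is not induced by any diffeomorphism. The image of the diffeomorphism group is the subgroup $\OO^+(Q)$ of index two that preserves the orientation of maximal positive definite subspaces; see \cite{BK}. This subgroup is not realized by homeomorphisms either. Write $Q=(-E_8)\oplus(-E_8)\oplus L_1\oplus L_2\oplus L_3$. Choose four orthogonal root planes in each copy of $-E_8$ and two in $L_1\oplus L_2$, and let $U_0\cong(\Z/3)^{10}$ be the associated group. Let $\sigma_0$ act as $-1$ on the first summand, as $J$ on $L_3$, and trivially on the others. Then $\pair{\sigma_0}\times U_0$ lies in $\OO^+(Q)$ and satisfies parts (i) and (ii) of Lemma \ref{lemma:model}, so the argument of Section \ref{section:generic} applies to it.
\end{rem}

\end{document}
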